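\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}

\title{L\'evy--Khintchine Theorems: the values of the constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The best approximations of a typical $m\times n$ matrix grow at an exponential rate $L$, and their number obeys a central limit theorem. Beyond the lowest dimensions, little has been known about the constants in these theorems. We prove an exact identity for $L$, valid in all dimensions and for all norms, which gives L\'evy's value $\pi^2/(12\log 2)$ when $m=n=1$. It implies that $1/2\le nL\le 2$ for Euclidean norms, and that $\log 2\le L\le 2\log 2$ for Euclidean approximation of vectors of any length. We then show that the mean and the variance in the central limit theorem are $2n$ and $4n$, up to relative errors which are exponentially small in $m+n$, uniformly in the norms. This addresses a problem of Aggarwal and Ghosh. We also show that the Gauss--Kuzmin and Doeblin--Lenstra laws converge in high dimension to laws of Poisson records.
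\end{abstract}

\maketitle

\section{Introduction}

Let $p_k/q_k$ be the continued fraction convergents of a real number $\theta$. For almost every $\theta$,
\begin{equation}\label{LK}
\lim_{k\to\infty}\frac{\log q_k}{k}=\frac{\pi^2}{12\log 2}.
\end{equation}
This statement has two halves. Khintchine \cite{Kh} proved that there is an almost sure limit, and L\'evy \cite{Le} found its value.

Khintchine's half is now well understood in higher dimensions. Cheung and Chevallier \cite{CC1} proved it for best approximations of matrices in Euclidean norms. Other norms and weights were treated in \cite{SW,YZ,AG1}. Aggarwal and Ghosh \cite{AG2} obtained an error term and a central limit theorem, for Lebesgue measure and for many fractal measures.

L\'evy's half has had no such extension. The constants are given by integrals over the space of lattices. Outside dimension one, the only computation we know of is the numerical one in \cite{CC2}, for vectors in the Euclidean plane. The problem of estimating these integrals is posed in \cite[Remark 2.4]{AG2}. We consider two questions.

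\medskip
\noindent\textbf{What replaces L\'evy's formula in higher dimensions?}

\medskip
\noindent\textbf{How do the mean and the variance depend on the dimension and the norms?}

\subsection{Statement of results in higher dimension}
Fix $m,n\ge1$ and norms on $\R^m$ and $\R^n$, both written $\|\cdot\|$. Put $d=m+n$. Let $\theta$ be a real $m\times n$ matrix. A pair $(p,q)\in\Z^m\times(\Z^n\setminus\{0\})$ is a \emph{best approximation} of $\theta$ if $\pm(p,q)$ are the only such pairs $(p',q')$ with
\[
\|p'+\theta q'\|\le\|p+\theta q\|,\qquad \|q'\|\le\|q\|.
\]
List the best approximations as $\pm(p_k,q_k)$ with $\|q_k\|$ increasing, and write $x_k=p_k+\theta q_k$. Let $\mathcal N(\theta,T)$ count those with $\|q\|\le e^T$, both signs included.

By \cite{AG2}, there are constants $\gamma$ and $\sigma$ such that $\mathcal N(\theta,T)\sim\gamma T$ almost surely, and $(\mathcal N(\theta,T)-\gamma T)/\sqrt T$ is asymptotically normal with variance $\sigma^2$. The \emph{L\'evy constant} is the almost sure limit
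\[
L=\lim_{k\to\infty}\frac{\log\|q_k\|}{k}=\frac2\gamma .
\]

For a nonzero vector $x$ in either space, let $x^*$ be a linear functional with
\[
x^*(x)=1,\qquad |x^*(X)|\le\|X\|/\|x\|\quad\text{for all }X.
\]
If there are several, take the one of least Euclidean length. The norm is differentiable at almost every $x$. At such a point $x^*$ is the derivative of $\log\|\cdot\|$, and $x\mapsto x^*$ is continuous. Define
\[
\kappa_k=x_k^*(x_{k+1})\,q_{k+1}^*(q_k)\in(-1,1).
\]
For Euclidean norms,
\[
\kappa_k=\frac{\langle x_k,x_{k+1}\rangle}{\|x_k\|^2}\cdot\frac{\langle q_k,q_{k+1}\rangle}{\|q_{k+1}\|^2}.
\]
Our first theorem is the analogue of L\'evy's formula.

\begin{thm}\label{thm:formula}
For all $m,n$, all norms and almost every $\theta$,
\[
nL=1-\lim_{K\to\infty}\frac1K\sum_{k=1}^K\kappa_k .
\]
\end{thm}

The proof also describes the law of $\|q_{k+1}\|/\|q_k\|$. This gives bounds which do not deteriorate with the dimension.

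\begin{thm}\label{thm:bounds}
\begin{itemize}
\item[(i)] For all norms, $nL\le2$. If $n=1$, then $L\le2\log2$. For $t\ge1$ and almost every $\theta$, the indices $k$ with $\|q_{k+1}\|>t\|q_k\|$ have density at most $\big(2/(1+t)\big)^n$.
\item[(ii)] For Euclidean norms, $nL\ge1/2$. If moreover $n=1$, then $L\ge\log2$.
\end{itemize}
\end{thm}

The next theorem answers the second question.

\begin{thm}\label{thm:high}
There are absolute constants $c,C>0$ such that, for all $m,n$ and all norms,
\[
|nL-1|+\Big|\frac{\gamma}{2n}-1\Big|+\Big|\frac{\sigma^2}{4n}-1\Big|\le Ce^{-c(m+n)}.
\]
\end{thm}

The finer statistics become universal as well. Let $s_k$ be half the volume of the box $\{(X,Y):\|X\|\le\|x_k\|,\ \|Y\|\le\|q_k\|\}$. Up to a constant factor, this is the approximation coefficient $\|x_k\|^m\|q_k\|^n$.

\begin{thm}\label{thm:poisson}
Fix $r\ge1$. For almost every $\theta$, the sequences
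\[
s_k\qquad\text{and}\qquad\Big(n\log\frac{\|q_{k+j}\|}{\|q_{k+j-1}\|}\Big)_{j=1}^r
\]
have limiting distributions which do not depend on $\theta$. As $m+n\to\infty$, with any choice of norms, the first distribution converges weakly to the exponential law of mean one. The second converges to the product of $r$ copies of that law.
\end{thm}

\begin{rem}
Let $m=n=1$. Then $\kappa_k=-ab$ with $a=|x_{k+1}/x_k|$ and $b=|q_k/q_{k+1}|$. The pair $(a,b)$ is distributed on $[0,1]^2$ with density $(1+ab)^{-2}/\log2$, see \cite{BJW}. So Theorem \ref{thm:formula} reads
\[
L=\frac1{\log2}\int_0^1\!\!\int_0^1\frac{da\,db}{1+ab}=\frac{\pi^2}{12\log2}\approx1.187.
\]
The value found in \cite{CC2} for $(m,n)=(2,1)$ is about $1.135$.
\end{rem}

\begin{rem}
Theorem \ref{thm:formula} is an exact identity, but it is not a closed form for $L$ when $d\ge3$. The constant $C$ in Theorem \ref{thm:high} is effective but very large, so that theorem gives no numerical information in small dimensions.
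\end{rem}

The idea behind Theorem \ref{thm:formula} is to deform the lattice by a shear. The shear stretches one denominator $q_k$ and leaves all the errors unchanged. It multiplies Haar measure by a constant, and it closes the gap between $q_k$ and $q_{k+1}$ at speed $1-\kappa_k$. Integration along the deformation gives the identity. We never need to describe the set of lattices for which a given vector is a best approximation. That description is what makes the computation in \cite{CC2} hard.

Theorem \ref{thm:high} starts from a classical fact: the short vectors of a random lattice of large dimension resemble a Poisson process. This goes back to Rogers \cite{Ro2} and Schmidt \cite{Sch}, see also S\"odergren \cite{So}. Best approximations then correspond to records in the sense of R\'enyi \cite{Ren}.

Two further ingredients are needed. First, the Poisson approximation concerns regions of volume $O(d)$, while the box of a best approximation may have volume as large as $2^d$. We prove a bound for the probability of an empty region which covers this whole range. Second, the variance is an infinite sum of correlations, so we need mixing with explicit dependence on the dimension. For this we use the reduction to Birkhoff sums and the continuity on average from \cite{AG2}, and we smooth along a single circle.

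\section{Main Results}\label{sec:main}

Let $G=\SL_d(\R)$, and let $\X=G/\SL_d(\Z)$ be the space of unimodular lattices in $\R^m\times\R^n$. We write $\mu$ for its invariant probability measure and $\E$ for integration against $\mu$.

Rescaling the norms does not change $L$, $\gamma$ or $\sigma$. We may therefore assume that the unit balls in $\R^m$ and $\R^n$ have volumes $1$ and $2$. For $v=(x,y)$ and $\tau\in\R$ put
\[
\xi(v)=\|x\|^m,\qquad\eta(v)=\|y\|^n,\qquad
g_\tau=\begin{pmatrix}e^{\tau/m}I_m&\\&e^{-\tau/n}I_n\end{pmatrix}.
\]
Thus $g_\tau$ multiplies $\xi$ by $e^\tau$ and $\eta$ by $e^{-\tau}$.

We say that $w$ \emph{dominates} $v$ if $w\ne0,\pm v$, $\xi(w)\le\xi(v)$ and $\eta(w)\le\eta(v)$. A nonzero $v\in\Lambda$ is \emph{minimal} if no vector of $\Lambda$ dominates it. Call $\Lambda$ \emph{regular} if $\xi$ and $\eta$ are positive and injective on $(\Lambda\setminus\{0\})/\pm1$. Almost every lattice is regular.

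By Minkowski's theorem, for every $R>0$,
\begin{equation}\label{eq:mink}
\min\{\xi(w):0\ne w\in\Lambda,\ \eta(w)<R\}\le2^{d-1}/R.
\end{equation}
Hence the minimal vectors of a regular lattice form a sequence $\pm v_k=\pm(x_k,y_k)$, $k\in\Z$. Along it, $\eta_k=\eta(v_k)$ increases from $0$ to $\infty$ and $\xi_k=\xi(v_k)$ decreases. The vector $v_{k+1}$ minimises $\eta$ among the nonzero vectors with $\xi<\xi_k$. So
\begin{equation}\label{eq:empty}
\Lambda\cap\{(X,Y):\|X\|<\|x_k\|,\ \|Y\|<\|y_{k+1}\|\}=\{0\}.
\end{equation}

Let $F(\Lambda)$ be the number of pairs $\pm v$ of minimal vectors with $1\le\eta(v)<e$, and put $\lambda=\E F$. An \emph{observable} is a Borel function $\Phi_k=\Phi(v_k,\dots,v_{k+r})$ which is even in each vector and invariant under the diagonal action of $g_\tau$. Its mean is
\[
\E^*\Phi=\frac1\lambda\,\E\sum_{k:\,1\le\eta_k<e}\Phi_k ,
\]
and $\Prob^*$ denotes the corresponding probability. The main examples are
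\[
D_k=\log\frac{\eta_{k+1}}{\eta_k},\qquad\kappa_k=x_k^*(x_{k+1})\,y_{k+1}^*(y_k).
\]
Theorems \ref{thm:formula}--\ref{thm:high} will be deduced from the next two results.

\begin{thm}\label{thm:identity}
For every Borel function $h\ge0$ on $(0,\infty)$,
\[
\int_0^\infty h(u)\,\Prob^*(D>u)\,du=\E^*\big[(1-\kappa)\,h(D)\big].
\]
\end{thm}

\begin{thm}\label{thm:F}
There are absolute constants $c,C>0$ such that
\[
|\lambda-1|+\sum_{j\in\Z}\big|\Cov(F,F\circ g_j)-\one_{j=0}\big|\le Ce^{-cd}.
\]
\end{thm}

\begin{rem}
The only property of $\theta$ used below is that the orbit of
\[
\Lambda_\theta=\{(p+\theta q,q):(p,q)\in\Z^d\}
\]
under the map $g_n$ equidistributes in $\X$. By \cite[Theorem 5.1]{AG2}, this holds almost surely for every measure satisfying the condition (EMEI) of that paper. Theorems \ref{thm:formula}--\ref{thm:poisson} therefore hold for all such measures, including the fractal ones.
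\end{rem}

From now on $c$, $C$ and all implied constants are absolute. They may change from line to line.

\section{The function $F$}

The function $f$ of \cite{AG2} counts minimal vectors, with signs, for which $\|y\|$ lies in an interval of ratio $e$. Up to a fixed translation along the flow, it equals $2\sum_{j=0}^{n-1}F\circ g_j$. The map $a_1$ of that paper is $g_n$. So the formulas for $\gamma$ and $\sigma$ in \cite[Theorem 5.1]{AG2} become
\begin{equation}\label{eq:dict}
\gamma=2n\lambda,\qquad nL=\frac1\lambda,\qquad\sigma^2=4n\sum_{j\in\Z}\Cov(F,F\circ g_j).
\end{equation}
We first make the packing bound of \cite[Lemma 4.1]{AG2} explicit.

\begin{lem}\label{lem:bounded}
We have $F\le7^d$.
\end{lem}

\begin{proof}
Among the vectors counted by $F$, let $(x,y)$ have the largest $\|x\|$. If $x=0$, then $F=1$. Otherwise the open box $B=\{\|X\|<\|x\|,\ \|Y\|<1\}$ contains no nonzero lattice vector. So the translates of $\frac12B$ by the counted vectors are disjoint. They lie in $\{\|X\|\le\frac32\|x\|,\ \|Y\|\le e+\frac12\}$. Comparing volumes gives $F\le3^m(2e+1)^n$.
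\end{proof}

\begin{lem}\label{lem:transfer}
Let $\Phi$ be a bounded observable. Suppose that, for almost every $\Lambda$, it is continuous at all the tuples $(v_k,\dots,v_{k+r})$. Then, for almost every $\theta$, the Ces\`aro means of $\Phi$ along the vectors $(p_k+\theta q_k,q_k)$ converge to $\E^*\Phi$.
\end{lem}

\begin{proof}
Put $F_\Phi=\sum_{1\le\eta_k<e}\Phi_k$, omitting any undefined terms. This function is bounded by Lemma \ref{lem:bounded}.

Consider a regular lattice on which $\eta$ omits the values $1$ and $e$. By \eqref{eq:mink}, the tuples in the sum are determined by finitely many strict inequalities between the lattice vectors in a compact set. These inequalities persist for nearby lattices. So $F_\Phi$ is continuous almost everywhere, and the same holds for $F$. The Birkhoff averages of both functions along an equidistributed orbit therefore converge to their integrals.

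By Dirichlet's theorem, the vectors $(p_k+\theta q_k,q_k)$ are the minimal vectors of $\Lambda_\theta$, with finitely many exceptions. The lemma follows by dividing the Birkhoff sum of $F_\Phi$ by that of $F$.
\end{proof}

\begin{lem}\label{lem:window}
For every observable $\Phi\ge0$,
\[
\lambda\,\E^*\Phi=\E\sum_{k:\,1\le\xi_k<e}\Phi_k .
\]
Moreover, $\E^*D=1/\lambda=nL$.
\end{lem}

\begin{proof}
Call a function $w(v_k,v_{k+1})\ge0$ a window if $\int_\R w(g_\tau v_k,g_\tau v_{k+1})\,d\tau=1$ identically. Let $w$ and $w'$ be windows. Invariance of $\mu$ and $\Phi$ gives
\[
\E\sum_kw\Phi=\int_\R\E\sum_kw\,(w'\circ g_\tau)\,\Phi\,d\tau
=\int_\R\E\sum_k(w\circ g_{-\tau})\,w'\,\Phi\,d\tau=\E\sum_kw'\Phi .
\]
The indicators of $\{1\le\eta_k<e\}$ and $\{1\le\xi_k<e\}$ are windows. This proves the first claim. For the second, use the window $D_k^{-1}\one_{\eta_k\le1<\eta_{k+1}}$, which is nonzero for exactly one $k$.
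\end{proof}

\section{L\'evy's formula in all dimensions}

\subsection{The shear}
Let $\widehat\X$ be the space of pairs $z=(\Lambda,v)$, where $v$ is a primitive vector of $\Lambda$. We give it the measure $\hat\mu$ defined by $\int\Psi\,d\hat\mu=\E\sum_v\Psi(\Lambda,v)$. The unfolding behind Siegel's mean value theorem \cite{Si} says that
\begin{equation}\label{eq:unfold}
\int\Psi\,d\hat\mu=\frac1{\zeta(d)}\int_{\R^d}\int\Psi(\Lambda,v)\,d\mu_v(\Lambda)\,dv .
\end{equation}
Here $\mu_v$ is the unique probability measure on the lattices containing $v$ primitively which is invariant under the stabiliser of $v$. In particular, $g_*\mu_v=\mu_{gv}$ for all $g\in G$.

For $v=(x,y)$ with $x,y\ne0$, and for $t>0$, define $S_{v,t}\in G$ by
\[
S_{v,t}(X,Y)=\big(X,\ Y+(t-1)\,x^*(X)\,y\big).
\]
It sends $v$ to $(x,ty)$, and $S_{(x,ty),t'}\,S_{v,t}=S_{v,tt'}$. Therefore
\[
R_u(\Lambda,v)=(S_{v,t}\Lambda,\ S_{v,t}v),\qquad t=e^{u/n},
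\]
defines a flow on a conull subset of $\widehat\X$. It preserves $\xi(v)$ and carries $\mu_{(x,y)}$ to $\mu_{(x,ty)}$. Substituting $y\mapsto ty$ in \eqref{eq:unfold}, we get
\begin{equation}\label{eq:scale}
\int\Psi\circ R_u\,d\hat\mu=e^{-u}\int\Psi\,d\hat\mu\qquad\text{for all }\Psi\ge0.
\end{equation}

For $z=(\Lambda,v)$ put
\[
\rho(z)=\min\{\|Y\|:0\ne(X,Y)\in\Lambda,\ \|X\|<\|x\|\},\qquad
\mathcal M=\{z:\rho(z)>\|y\|\}.
\]
On $\mathcal M$, let $D(z)=n\log(\rho(z)/\|y\|)$. If $\Lambda$ is regular, then $z\in\mathcal M$ exactly when $v=\pm v_k$ for some $k$. In that case $D(z)=D_k$, and we put $\kappa(z)=\kappa_k$.

\begin{lem}\label{lem:ray}
If $z\notin\mathcal M$, then $R_uz\notin\mathcal M$ for all $u\ge0$. For almost every $z\in\mathcal M$, there is $u_*\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] For $u\ge0$, we have $R_uz\in\mathcal M$ if and only if $u<u_*$.
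\item[(ii)] The function $u\mapsto D(R_uz)$ is Lipschitz on $[0,u_*)$ and tends to $0$ at $u_*$.
\item[(iii)] Its derivative is $\kappa(R_uz)-1$ for almost every $u\in[0,u_*)$.
\end{itemize}
\end{lem}

\begin{proof}
With $t=e^{u/n}$, write
\[
r(t)=\rho(R_uz)=\min\big\{\|Y+(t-1)x^*(X)y\|:0\ne(X,Y)\in\Lambda,\ \|X\|<\|x\|\big\}.
\]
Every competing vector has $|x^*(X)|<1$. So $r$ is $\|y\|$-Lipschitz, and $r(t)-t\|y\|$ is nonincreasing. A single competitor shows that this difference is negative for large $t$. This proves all the claims except (iii).

Call a lattice \emph{smooth} if it is regular and the norm on $\R^n$ is differentiable at the second component of each of its nonzero vectors. Almost every lattice is smooth. By \eqref{eq:scale} and Fubini's theorem, for almost every $z$ the lattice of $R_uz$ is smooth for almost every $u$.

By the flow property, it is now enough to compute the derivative at $u=0$ when $\Lambda$ is smooth and $v=v_k$. The minimum $r(1)$ is then attained only at $\pm v_{k+1}$. So for $t$ near $1$,
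\[
r(t)=\|y_{k+1}+(t-1)\,x_k^*(x_{k+1})\,y_k\|.
\]
Hence $r'(1)/r(1)=\kappa_k$. Since $D(R_uz)=n\log r(e^{u/n})-u-n\log\|y\|$, the derivative at $0$ is $\kappa_k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Let $W=\{z\in\mathcal M:1\le\xi(v)<e\}$ and $\Psi=\one_W\,(1-\kappa)\,h(D)$. Note that $\Psi\ge0$. By Lemma \ref{lem:ray} and the monotone substitution $s=D(R_uz)$, almost every $z\in\widehat\X$ satisfies
\[
\int_0^\infty\Psi(R_uz)\,du=\one_W(z)\int_0^{D(z)}h(s)\,ds .
\]
Integrate against $\hat\mu$. By \eqref{eq:scale}, the left side gives
\[
\int_0^\infty e^{-u}\,du\int\Psi\,d\hat\mu=\int\Psi\,d\hat\mu .
\]
Dividing by $2\lambda$ and using Lemma \ref{lem:window}, we obtain $\E^*[(1-\kappa)h(D)]=\E^*\int_0^Dh$. The theorem follows from Tonelli's theorem.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Take $h=1$ in Theorem \ref{thm:identity}. Lemma \ref{lem:window} gives $nL=\E^*D=1-\E^*\kappa$. Now apply Lemma \ref{lem:transfer} to $\kappa$.
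\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Put $T(u)=\Prob^*(D>u)$, so that $nL=\int_0^\infty T$. Since $1-\kappa>0$, Theorem \ref{thm:identity} shows that the law of $D$ is absolutely continuous. It also shows that
\begin{equation}\label{eq:ode}
T(u)=-T'(u)\big(1-\E^*[\kappa\mid D=u]\big)\quad\text{for almost every }u,\qquad T(0)=1 .
\end{equation}

(i) We have $|\kappa_k|\le\|y_k\|/\|y_{k+1}\|=e^{-D_k/n}$. In particular $nL=1-\E^*\kappa\le2$. By \eqref{eq:ode},
\[
T(u)\le\exp\Big(-\int_0^u\frac{ds}{1+e^{-s/n}}\Big)=\Big(\frac2{1+e^{u/n}}\Big)^n .
\]
With Lemma \ref{lem:transfer}, this is the density bound. For $n=1$, the right side has integral $2\log2$.

(ii) Write $\kappa_k=\alpha\beta$, where $\alpha=x_k^*(x_{k+1})$ and $\beta=y_{k+1}^*(y_k)$. Choose the sign of $v_k$ so that $\beta\ge0$. Applying \eqref{eq:empty} to $v_{k+1}-v_k$, we find that
\[
\|x_{k+1}-x_k\|\ge\|x_k\|\qquad\text{or}\qquad\|y_{k+1}-y_k\|\ge\|y_{k+1}\| .
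\]
Expanding the squares gives $\alpha\le\frac12$ in the first case and $\beta\le\frac12$ in the second. So $\kappa\le\frac12$, and $nL\ge\frac12$.

If $n=1$, then $\beta=e^{-D_k}$ and the second case cannot occur. Thus $\kappa\le\frac12e^{-D}$, and \eqref{eq:ode} gives $T(u)\ge1/(2e^u-1)$. This function has integral $\log2$.
\end{proof}

\section{Empty regions}

To a lattice $\Lambda$ we attach the points $(\xi(w),\eta(w))\in[0,\infty)^2$, one for each pair $\pm w$ of nonzero vectors. Let $N(A)$ be the number of these points in a Borel set $A$ of finite area $|A|$. The preimage of $A$ in $\R^d$ has volume $2|A|$, so Siegel's theorem gives $\E N(A)=|A|$.

\subsection{Regions of small volume}
We use the following theorem of Schmidt.

\begin{thm}[\cite{Sch}]
Let $d\ge13$. Let $B\subset\R^d$ be a Borel set of volume $V\le d-1$ with $B\cap(-B)=\emptyset$. Then $\mu(\Lambda\cap B=\emptyset)=e^{-V}(1-R)$, where
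\[
|R|\le V^{d-1}d^{1-d}e^{V+d}+6\,(3/4)^{d/2}e^{4V}.
\]
\end{thm}

It follows that, for every Borel set $A$ of finite area,
\begin{equation}\label{eq:void}
\big|\mu(N(A)=0)-e^{-|A|}\big|\ll e^{-d/30}.
\end{equation}
Indeed, if $|A|\le d/30$, apply the theorem to one half of the preimage of $A$. If $|A|>d/30$, pass to a subset of area $d/30$. This shows that both terms on the left are $O(e^{-d/30})$.

\subsection{Regions of large volume}
The estimate \eqref{eq:void} cannot control the second moment of $F$, because $F$ may be exponentially large. The next proposition does this.

\begin{prop}\label{prop:large}
There is an absolute constant $d_0$ such that, for $d\ge d_0$,
\begin{itemize}
\item[(i)] $\E N(A)^4\ll|A|^4$ whenever $|A|\ge1$;
\item[(ii)] $\mu(N(A)=0)\ll|A|^{-5}$ whenever $1\le|A|\le2^d$.
\end{itemize}
\end{prop}

\begin{proof}
Let $B\subset\R^d$ be the preimage of $A$. Put $V=\vol B=2|A|$ and $Z=2N(A)$.

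For $1\le k<d$, Rogers' formula \cite{Ro1} states that $\E Z^k=\sum_UI(U)$. The sum is over the rational subspaces $U\subset\R^k$ which lie in no coordinate hyperplane. If $\dim U=r$ and the columns of $(b_{ij})$ form a basis of $U\cap\Z^k$, then
\[
I(U)=\int_{(\R^d)^r}\prod_{i=1}^k\one_B\Big(\sum_{j=1}^rb_{ij}z_j\Big)\,dz_1\cdots dz_r .
\]

\smallskip\noindent\textbf{Step 1: heights.}
Let $H=H(U)$ be the largest absolute value of an $r\times r$ minor of $(b_{ij})$. Take the $r$ linear forms belonging to such a minor as new variables $w_1,\dots,w_r$. This produces a factor $H^{-d}$. By Cramer's rule, the other $k-r$ forms become $\sum_jc_{ij}w_j$ with $c_{ij}\in H^{-1}\Z\cap[-1,1]$. Hence
\[
I(U)\le H^{-d}V^r,
\]
and at most $2^k(3H)^{k^2}$ subspaces have height $H$. So for $d\ge2k^2+4$ and $H_0\ge1$,
\begin{equation}\label{eq:heights}
\sum_{H(U)\ge H_0}H(U)^{-d}\le C_kH_0^{-d/2}.
\end{equation}
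Taking $k=4$ and $H_0=1$ proves (i).

\smallskip\noindent\textbf{Step 2: central moments.}
Call an index $i$ \emph{free} if $U$ contains the coordinate vector $e_i$. If $J$ is the set of free indices, then $U=\R^J\oplus U'$ and $I(U)=V^{|J|}I(U')$. Let $M_k$ be the sum of $I(U)$ over those $U\subset\R^k$ which have no free index, and let $M_0=1$. Then
\[
\E Z^k=\sum_j\binom kjV^jM_{k-j}.
\]
Binomial inversion gives $\E(Z-V)^k=M_k$.

Fix $H_0=2^{12}$ and an even $k$ with $k-4\ge2^{16}eH_0^2$. By Markov's inequality, it is enough to prove that $M_k\ll V^{k-5}$. Note that $V^5\le2^{6d}$.

By \eqref{eq:heights}, the subspaces with $r\le k-5$ contribute $O(V^{k-5})$. Those with $H\ge H_0$ contribute $O(2^{-6d}V^k)$, which is also $O(V^{k-5})$.

\smallskip\noindent\textbf{Step 3: long relations.}
There remain $O(1)$ subspaces, each with $r\ge k-4$ and $H<H_0$. Since no index is free, every variable $w_j$ occurs in one of the at most four forms $\sum_jc_{ij}w_j$. So one of these forms, say $\sum_jc_jw_j$, has at least $(k-4)/4$ nonzero coefficients. Each of them has absolute value at least $1/H_0$. Thus $\sum_jc_j^2\ge2^{14}e$.

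We have $I(U)\le V^rP$, where $P$ is the probability that $\sum_jc_jw_j\in B$ for independent uniform points $w_j\in B$. By the rearrangement inequality of \cite{BLL}, $P$ does not decrease if $B$ is replaced by a centred Euclidean ball of the same volume. By scaling, we may take this ball to have radius $\sqrt d$.

The volume of this ball lies between $cd^{-1/2}(2\pi e)^{d/2}$ and $(2\pi e)^{d/2}$. So its uniform density is at most $C\sqrt d$ times the standard Gaussian density. For Gaussian $w_j$, the density of $\sum_jc_jw_j$ is at most $(2\pi\sum_jc_j^2)^{-d/2}$. Therefore, for large $d$,
\[
P\le(C\sqrt d)^k\Big(\frac{e}{\sum_jc_j^2}\Big)^{d/2}\le(C\sqrt d)^k\,2^{-7d}\le V^{-5}.
\]
Hence $I(U)\le V^{k-5}$, and (ii) follows.
\end{proof}

\section{Approximation by Poisson records}

For a regular lattice, $F$ counts the points $(\xi,\eta)$ with $1\le\eta<e$ such that $[0,\xi]\times[0,\eta]$ contains no other point. This definition makes sense for any point process in the quadrant.

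Write $\E_0$ for expectation under the Poisson process of unit intensity. For this process, the points which dominate all earlier values of $\xi$ are the records, with $\eta$ playing the role of time. Their logarithmic times $\log\eta$ form a Poisson process of unit intensity on $\R$, see \cite{Ren} and \cite[Chapter 4]{Res}. So under $\E_0$ the variables $F\circ g_j$ are independent and Poisson with mean one.

\begin{prop}\label{prop:cov}
For $d\ge d_0$, uniformly in $j\in\Z$,
\[
\lambda=1+O(e^{-cd}),\qquad\Cov(F,F\circ g_j)=\one_{j=0}+O(e^{-cd}).
\]
\end{prop}

\begin{proof}
We approximate $F$ by a linear combination of indicators of empty regions. Put $K=\lceil e^{d/150}\rceil$ and $S=K^{1/10}$. Divide $[0,S)$ into $K$ equal half-open intervals $I$, and divide $[1,e)$ into $K$ equal half-open intervals $J$. For a cell $Q=I\times J$, let $Q^-=[0,\min I)\times[0,\min J)$. Define
\begin{equation}\label{eq:Ftilde}
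\widetilde F=\sum_Q\big(\one_{N(Q^-)=0}-\one_{N(Q^-\cup Q)=0}\big).
\end{equation}
Thus $\widetilde F$ counts the occupied cells $Q$ for which $Q^-$ is empty.

Let $A=[0,S)\times[0,e)$. Let $\mathcal B$ be the event that one of the $2K$ strips $I\times[0,e)$ or $[0,S)\times J$ contains at least two points. Outside $\mathcal B$, the function $\widetilde F$ counts exactly those points counted by $F$ which have $\xi<S$.

Let $\xi_{\min}$ be the least value of $\xi$ at a point with $\eta<1$. All the points counted by $F$ have $\xi<\xi_{\min}$. It follows that
\begin{equation}\label{eq:diff}
|F-\widetilde F|\le F\,\one_{\xi_{\min}>S}+N(A)\,\one_{\mathcal B}.
\end{equation}

We bound the first term. Suppose that $V<\xi_{\min}\le2V$. Then $[0,V]\times[0,1)$ is empty and $F\le N([0,2V]\times[0,e))$. By \eqref{eq:mink}, only $V\le2^d$ can occur. Sum over $V=2^iS$ with $i\ge0$. The Cauchy--Schwarz inequality and Proposition \ref{prop:large} give
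\[
\E\big[F^2\one_{\xi_{\min}>S}\big]\ll\sum_VV^2\,V^{-5/2}\ll S^{-1/2}.
\]

For the second term, let $A'$ be one of the strips, so that $|A'|\le eS/K$. By \eqref{eq:void},
\[
\mu(N(A')\ge2)\le\E N(A')-\mu(N(A')\ge1)\ll|A'|^2+e^{-d/30}.
\]
Thus $\mu(\mathcal B)\ll S^2/K$, and
\[
\|N(A)\one_{\mathcal B}\|_2\le\|N(A)\|_4\,\mu(\mathcal B)^{1/4}\ll S^{-1}.
\]
By \eqref{eq:diff}, we conclude that $\|F-\widetilde F\|_2\ll S^{-1/4}$. The same bound holds under $\E_0$, since there the estimates of Proposition \ref{prop:large} are true for all $|A|\ge1$.

A product of two indicators of empty regions is again such an indicator. So by \eqref{eq:Ftilde}, both $\widetilde F$ and $\widetilde F\cdot(\widetilde F\circ g_j)$ are signed sums of at most $4K^4$ of them. By \eqref{eq:void}, their means under $\E$ and $\E_0$ differ by $O(K^4e^{-d/30})=O(K^{-1})$.

The case $j=0$ shows that $\widetilde F$, and hence $F$, is bounded in $L^2(\mu)$. We may therefore replace $\widetilde F$ by $F$ in these means, at a cost of $O(S^{-1/4})$. The proposition follows from the Poisson values.
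\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
With our normalisation, $s_k=\xi_k\eta_k$. Let $\Phi$ be a bounded continuous function of $\xi_k\eta_k$, or of $(D_k,\dots,D_{k+r-1})$. By Lemma \ref{lem:transfer}, the limiting distributions exist and are given by $\E^*\Phi=\lambda^{-1}\E F_\Phi$.

Let $d\to\infty$. The mean measure of our point process is Lebesgue measure, and \eqref{eq:void} holds. By Kallenberg's criterion \cite[Proposition 3.22]{Res}, the process converges in law to the Poisson process on $[0,\infty)^2$.

For almost every Poisson configuration, $F_\Phi$ is determined by the points in a compact rectangle and is continuous at that configuration. Also $|F_\Phi|\le\|\Phi\|_\infty F$, and $F$ is bounded in $L^2$ by Proposition \ref{prop:cov}. Since $\lambda\to1$, we get $\E^*\Phi\to\E_0F_\Phi$.

The logarithmic record times form a Poisson process, so their gaps are independent and exponential with mean one. For $\Phi=h(\xi_k\eta_k)$, the Mecke formula gives
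\[
\E_0F_\Phi=\int_1^e\!\!\int_0^\infty h(\xi\eta)e^{-\xi\eta}\,d\xi\,d\eta=\int_0^\infty h(s)e^{-s}\,ds .\qedhere
\]
\end{proof}

\section{Estimating the variance}

It remains to bound the correlations at large times. In the two lemmas below we assume $d\ge3$.

The group $\SL_m(\R)\times\SL_n(\R)$ preserves $\mu$ and commutes with $g_\tau$. By John's theorem, we may therefore assume that both norms are within a factor $Cd$ of the Euclidean norm. Let $H\cong\SL_2(\R)$ be the subgroup of $G$ acting on the first and last coordinates. Let $k_\phi\in H$ be the rotation by the angle $\phi$.

\subsection{Continuity on average}
The following is a version of \cite[Lemma 4.4]{AG2} in which the dependence on $d$ is explicit.

\begin{lem}\label{lem:cont}
We have $\|F\circ k_\phi-F\|_2^2\le C^d|\phi|$.
\end{lem}

\begin{proof}
By \eqref{eq:mink}, the vectors counted by $F$ lie in $\mathcal C_0=\{\|x\|\le2^{d/m},\ \|y\|\le e\}$. The box $\mathcal C=2\mathcal C_0$ has volume at most $C^d$. On this box, $k_{\pm\phi}$ changes $\|x\|$ and $\|y\|$ by at most $\varepsilon=C_1^d|\phi|$, where $C_1$ is absolute. By Lemma \ref{lem:bounded}, we may assume that $\varepsilon\le1/2$.

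Suppose that $F(k_\phi\Lambda)\ne F(\Lambda)$. Then one of the following holds.
\begin{itemize}
\item[(a)] Some vector of $\Lambda\cap\mathcal C$ enters or leaves the range $1\le\eta<e$. For this vector, $\|y\|$ is within $\varepsilon$ of $1$ or $e^{1/n}$.
\item[(b)] The domination relation changes for two vectors of $\Lambda\cap\mathcal C$. Their values of $\|x\|$, or of $\|y\|$, then differ by at most $2\varepsilon$. The two vectors are linearly independent, since domination between proportional vectors is preserved by $G$.
\end{itemize}
For $d\ge3$, the expected number of lattice vectors in a set, or of linearly independent pairs in a set, equals the volume of that set \cite{Si,Ro1}. So (a) and (b) have probability at most $C^d\varepsilon$. Now use Lemma \ref{lem:bounded}.
\end{proof}

\subsection{Decay of correlations}

\begin{lem}\label{lem:mix}
For $j\ge0$, we have $|\Cov(F,F\circ g_j)|\le C^de^{-j/(3d)}$.
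\end{lem}

\begin{proof}
Since $d\ge3$, the representation of $H$ on the functions of mean zero in $L^2(\X)$ is tempered \cite[Chapter V, \S3]{HT}. Let $b_s=\mathrm{diag}(e^s,1,\dots,1,e^{-s})$ with $s\ge0$. Suppose that $\psi_1,\psi_2$ have mean zero, and that the rotates of each by the $k_\phi$ span a space of dimension at most $2M+1$. Then \cite{CHH} gives
\begin{equation}\label{eq:CHH}
|\langle\psi_1,\psi_2\circ b_s\rangle|\ll(2M+1)\,e^{-s/2}\,\|\psi_1\|_2\|\psi_2\|_2 .
\end{equation}

Expand $F-\lambda=\sum_{l\in\Z}F_l$, where $F_l\circ k_\phi=e^{il\phi}F_l$. Lemma \ref{lem:cont} says that
\[
\sum_l|e^{il\phi}-1|^2\,\|F_l\|_2^2\le C^d|\phi| .
\]
Let $M\ge1$ and average over $0\le\phi\le2\pi/M$. For $|l|>M$, the average of $|e^{il\phi}-1|^2$ is at least $1$. So $\psi=\sum_{|l|\le M}F_l$ satisfies $\|F-\lambda-\psi\|_2\le C^dM^{-1/2}$.

Write $g_j=ab_s$ with
\[
s=\frac j2\Big(\frac1m+\frac1n\Big)\ge\frac{2j}d .
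\]
The diagonal matrix $a$ has equal first and last entries, so it commutes with $H$. Hence \eqref{eq:CHH} applies to $\psi_1=\psi$ and $\psi_2=\psi\circ a$. Together with Lemma \ref{lem:bounded}, this gives
\[
|\Cov(F,F\circ g_j)|\le C^d\big(Me^{-j/d}+M^{-1/2}\big).
\]
Take $M=e^{2j/(3d)}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:F} and \ref{thm:high}}

\begin{proof}[Proof of Theorem \ref{thm:F}]
Let $d\ge d_0$. Use Proposition \ref{prop:cov} for $|j|\le d^3$ and Lemma \ref{lem:mix} for $|j|>d^3$. The quantity to be estimated is then
\[
\ll d^3e^{-cd}+C^d\,d\,e^{-d^2/3},
\]
which is exponentially small in $d$.

For $3\le d<d_0$, the same quantity is bounded uniformly in the norms by Lemmas \ref{lem:bounded} and \ref{lem:mix}. For $d=2$ there is only one normalised choice of norms, and the correlations are summable by \cite{AG2}. Enlarging $C$ covers these dimensions.
\end{proof}

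\begin{proof}[Proof of Theorem \ref{thm:high}]
The estimates for $\gamma$ and $\sigma$ follow from \eqref{eq:dict} and Theorem \ref{thm:F}. Theorem \ref{thm:bounds} gives $\lambda\ge1/2$, so $|nL-1|\le2|\lambda-1|$.
\end{proof}

\end{document}
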